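\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theor]{Definition}
\newtheorem{ex}[theor]{Example}
\theoremstyle{remark}
\newtheorem{re}[theor]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\OO{{\mathcal O}}
\def\gg{{\mathfrak g}}

\begin{document}
\title[Automorphisms of quantum nilpotent algebras]{Automorphisms of quantum nilpotent algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphism groups of quantum matrices and of $U_q^+(\gg)$ are known when $q$ is not a root of unity, by work of Launois, Lenagan and Yakimov. We treat the root of unity case. For a class of algebras containing quantum matrices and quantum Schubert cell algebras, we give a necessary and sufficient condition for the automorphism group to be a finite extension of a torus. In particular, we find all sizes and all roots of unity $q\neq\pm1$ for which the Launois--Lenagan description of automorphisms of quantum matrices remains true. For square quantum matrices, and for $U_q^+(\gg)$ under the usual restrictions on the order of $q$, we show that automorphisms act infinitely transitively on generic irreducible representations.
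\end{abstract}

\maketitle

\section{Introduction}

All algebras in this paper are defined over an algebraically closed field $\KK$ of characteristic zero. A quantization of a polynomial algebra usually has very few automorphisms. Suppose that $q$ is not a root of unity. In 1992 Alev and Chamarie~\cite{AC} found the automorphisms of $2\times 2$ quantum matrices. Launois and Lenagan~\cite{LL} proved that for $m\neq n$, $m,n\geq2$, every automorphism of the algebra $\OO_q(M_{m,n})$ of quantum matrices is a rescaling of rows and columns. They conjectured that for $m=n$ only the transposition has to be added. Andruskiewitsch and Dumas~\cite{AD} conjectured that the automorphism group of $U_q^+(\gg)$ is generated by a torus and the symmetries of the Dynkin diagram. Both conjectures were proved by Yakimov~\cite{Y1,Y2}, and Goodearl and Yakimov~\cite{GY1} extended the method to quantum nilpotent algebras. These proofs do not apply at roots of unity.

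For roots of unity, Ceken, Palmieri, Wang and Zhang~\cite{CPWZ1,CPWZ2} developed a method based on the discriminant of an algebra over its center. They found, in particular, which skew polynomial rings have only affine automorphisms. Discriminants of quantum Schubert cell algebras were computed by Nguyen, Trampel and Yakimov~\cite{NTY}. They are products of minors, and it is difficult to bound the degree of an automorphism preserving such a product. Gaddis and Lamkin~\cite{GL} proved that multiparameter $2\times2$ and $3\times3$ quantum matrices with polynomial center have only graded automorphisms, and found nongraded automorphisms in the one-parameter square case. As far as we know, for matrices of arbitrary size and for general quantum Schubert cell algebras it has remained open when the generic picture survives at a root of unity.

In this paper we answer this question. We do not compute discriminants or estimate degrees of automorphisms. Instead we decide whether the algebra is {\it rigid}, that is, has no nonzero locally nilpotent derivations.

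Sections~\ref{der} and~\ref{qna} are preparatory. In the first we carry over to noncommutative algebras the theorem of Arzhantsev and Gaifullin~\cite{AG} on the maximal torus of a rigid variety. In the second we define the class of algebras under consideration.

In Section~\ref{crit} we prove the main result, Theorem~\ref{main}. It reduces rigidity to a system of linear congruences. A rigid algebra is cancellative and its automorphism group is a finite extension of a torus. A nonrigid one, other than $\KK[x]$, has an infinite-dimensional group of unipotent automorphisms. To prove rigidity we construct a logarithmic volume form on the center and use it as in the cancellation theorem of Iitaka and Fujita~\cite{IF}.

In Section~\ref{mat} we consider $\OO_q(M_{m,n})$, where $q$ has order $\ell\geq3$. The answer is the same as for generic $q$ if and only if $m$ and $n$ have different $2$-adic valuations and, in the case $\ell=4$, also $\gcd(m,n)\leq2$, see Theorem~\ref{matr}. We also treat multiparameter matrices of all sizes. In Section~\ref{sch} we obtain a criterion for quantum Schubert cell algebras $U_q[w]$, where $\ell$ is odd and, in type $G_2$, prime to $3$, see Theorem~\ref{schub}. In type $A$ it says that $U_q[w]$ is rigid exactly when the permutation $w$ has odd order.

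We do not find generators of the automorphism group in the nonrigid case. However, in Section~\ref{inf} we show that for quantum matrices with equal $2$-adic valuations of $m$ and $n$, and for $U_q^+(\gg)$, this group acts infinitely transitively on a dense open set of irreducible representations, see Theorem~\ref{flex}.

\section{Derivations}\label{der}

Let $B$ be a domain, not necessarily commutative. A derivation $\partial$ of $B$ is {\it locally nilpotent} (an LND) if every element is annihilated by some power of $\partial$. It is {\it locally finite} if every element lies in a finite-dimensional $\partial$-stable subspace. An LND gives a homomorphism $\exp(t\partial)\colon B\to B[t]$. We write $\deg_\partial b$ for the degree of $\exp(t\partial)(b)$ in $t$. Since $B$ is a domain,
$$
\deg_\partial(ab)=\deg_\partial a+\deg_\partial b .
$$
In particular, both factors of a nonzero element of $\Ker\partial$ belong to $\Ker\partial$. Recall that $b\in B$ is {\it normal} if $bB=Bb$.

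\begin{lem}\label{slice}
Let $B$ be a domain which is a finite module over its center $Z$, and let $\partial$ be a nonzero LND of $B$. Let $L$ be the field of fractions of $Z\cap\Ker\partial$, and let $B_L$ be the corresponding localization of $B$. Then

1) $B_L=E[s]$, where $E$ is a division algebra with center $L$, the variable $s$ is central, and $\partial=\partial/\partial s$;

2) every normal element of $B$ has the form $bg$ with $b\in E$ and $g\in L[s]$.
\end{lem}
\begin{proof}
1) We have $\partial(Z)\subset Z$. If $\partial(Z)=0$, then $\deg_\partial$ is bounded on $B$. Since $\deg_\partial b^n=n\deg_\partial b$, this gives $\partial=0$. So there is $z\in Z$ with $\partial(z)\neq0$ and $\partial^2(z)=0$. The element $s=z/\partial(z)$ is central and $\partial(s)=1$. Induction on $\deg_\partial$ gives $B_L=E[s]$, where $E$ is the kernel of $\partial$ in $B_L$. The center of $E$ consists of the central invariants, so it equals $L$. As $E[s]$ is finite over $L[s]$, the domain $E$ is finite-dimensional over $L$. Hence it is a division algebra.

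2) Let $b$ be the leading coefficient of a nonzero normal element $a$. The monic polynomial $g=b^{-1}a$ is normal in $E[s]$. For $c\in E$ we have $cg=gc'$ with $c'\in E[s]$. Comparison of degrees and leading coefficients shows that $c'=c$. So $g\in L[s]$.
\end{proof}

A derivation of a finitely generated $\ZZ$-graded algebra is a finite sum of homogeneous derivations. The next lemma is known for commutative algebras, see~\cite{FZ}, and has the same proof in general.

\begin{lem}\label{extr}
Let $A$ be a finitely generated rigid $\ZZ$-graded algebra. Then every locally finite derivation $\delta$ of $A$ is homogeneous of degree zero.
\end{lem}
\begin{proof}
Otherwise the highest or the lowest component $\delta_k$ of $\delta$ has degree $k\neq0$. For homogeneous $a$, the element $\delta_k^n(a)$ is the component of $\delta^n(a)$ of degree $\deg a+nk$. All $\delta^n(a)$ lie in one finite-dimensional space, so this component vanishes for large $n$. Thus $\delta_k$ is a nonzero LND.
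\end{proof}

The following argument is that of~\cite{AG}. The use of indecomposable weight vectors in it follows~\cite[Section~5]{G}.

\begin{prop}\label{torus}
Let $A=\KK\oplus A_+$ be a finitely generated rigid domain, graded so that $A_+$ is the sum of the components of positive degree. Then $\Aut(A)$ contains a unique maximal torus $\TT$, and $\TT$ has finite index. Every automorphism preserves $A_+$ and permutes the weight spaces of $\TT$. If $A$ is generated in degree one, then every automorphism is graded.
\end{prop}
\begin{proof}
An action of $\KK^\times$ on $A$ is the same as a $\ZZ$-grading, and the Euler derivation of a grading is locally finite. By Lemma~\ref{extr}, any two such actions commute. In particular, they preserve the given grading. Let $V$ be a sum of finitely many of its components which generates $A$. Then all actions of $\KK^\times$ together generate a torus $\TT\subset\mathrm{GL}(V)$. It contains every torus in $\Aut(A)$ and is normal. Hence automorphisms permute its weight spaces. The space of weight zero is $\KK$, and the sum of the other weight spaces is $A_+$. So $A_+$ is preserved.

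The weights of $\TT$ in $A$ form a finitely generated monoid without nonzero invertible elements. It is generated by its finitely many indecomposable elements, so it has finitely many automorphisms. Therefore the subgroup $G$ of automorphisms preserving every weight space has finite index. It is a closed subgroup of $\mathrm{GL}(V)$. By rigidity it contains no subgroup $(\KK,+)$, so its neutral component is a torus and equals $\TT$.

Let $A$ be generated in degree one. A weight vector of $\TT$ is homogeneous, and it has degree one exactly when it lies in $A_+\setminus A_+^2$. This condition is preserved by automorphisms.
\end{proof}

Our LNDs will come from quantum tori. By a {\it quantum torus} we mean an algebra $T$ with generators $y_1^{\pm1},\ldots,y_N^{\pm1}$ and defining relations saying that the $y_j$ commute up to roots of unity. The ordered Laurent monomials form a basis of $T$, and the central ones form a basis of its center. For $a\in T$, let $v_j(a)$ be the least exponent of $y_j$ occurring in $a$, with $v_j(0)=\infty$. This is a valuation, and it extends to the division ring of fractions. Let $\theta_j$ be the derivation with $\theta_j(y_j)=y_j$ and $\theta_j(y_i)=0$ for $i\neq j$.

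\begin{lem}\label{exist}
Let $A\subset T$ be a finitely generated subalgebra containing $y_1,\ldots,y_N$. Suppose that $v_f\geq0$ on $A$ and that there is a central monomial $z$ with $v_f(z)=1$. Choose $M\geq1$ such that all $y_j^M$ are central, and put $c=\prod_{j\neq f}y_j^M$. Then $c^rz^{-1}\theta_f$ is a nonzero LND of $A$ for all large $r$.
\end{lem}
\begin{proof}
Let $T'$ be generated by the $y_j^{\pm1}$ with $j\neq f$. Then $A[c^{-1}]$ is the polynomial ring $T'[z]$, and $z^{-1}\theta_f=\partial/\partial z$. This LND annihilates the central element $c$. So $c^r\partial/\partial z$ is an LND, and for large $r$ it maps the generators of $A$ into~$A$.
\end{proof}

\section{Quantum nilpotent algebras}\label{qna}

Consider an iterated Ore extension
$$
A=\KK[x_1][x_2;\sigma_2,\delta_2]\ldots[x_N;\sigma_N,\delta_N].
$$
Let $A_k$ be the subalgebra generated by $x_1,\ldots,x_k$. Thus $x_kb=\sigma_k(b)x_k+\delta_k(b)$ for $b\in A_{k-1}$. Suppose that $A$ is graded by a lattice $\Gamma$, that $x_k$ is homogeneous of degree $\beta_k$, and that some homomorphism $\Gamma\to\ZZ$ is positive on all $\beta_k$. We say that a homogeneous element $a$ is {\it quasi-central in} $A_k$ if $ab\in\KK^\times ba$ for every homogeneous $b\in A_k$.

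Suppose also that $\{1,\ldots,N\}$ is partitioned into subsets called {\it chains}. We denote by $k^-$ and $k^+$ the elements preceding and following $k$ in its chain. The last element $f$ of a chain is called {\it frozen}, and for it we put $f^+=N+1$.

\begin{de}\label{def}
We call $A$ a {\it quantum nilpotent algebra at roots of unity} if there are characters $\chi_k\colon\Gamma\to\KK^\times$ of finite order and homogeneous elements $y_k\in A_k$, $1\leq k\leq N$, with the following properties.

(N1) $\sigma_k(b)=\chi_k(\deg b)\,b$ for homogeneous $b\in A_{k-1}$.

(N2) If $k$ is the first element of its chain, then $y_k=x_k$. Otherwise $y_k=y_{k^-}x_k-c_k$, where $c_k\in A_{k-1}\setminus y_{k^-}A_{k-1}$.

(N3) The element $y_k$ is quasi-central in $A_{k^+-1}$.

(N4) The order $e_k$ of $\chi_k(\beta_k)$ is constant along each chain, and $x_k^{e_k}$ is quasi-central in $A$.
\end{de}

Conditions (N2) and (N3) are modelled on the structure theory of Goodearl and Yakimov~\cite{GY2} for generic parameters. For the rest of this section and in Section~\ref{crit}, $A$ is as in Definition~\ref{def}. It is a noetherian domain, and we work in its division ring of fractions. If $k$ is first in its chain, we put $y_{k^-}=1$ and $c_k=0$. Then
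\begin{equation}\label{ud}
x_k=u_k+d_k,\qquad\text{where}\quad u_k=y_{k^-}^{-1}y_k,\quad d_k=y_{k^-}^{-1}c_k.
\end{equation}

Put $\lambda_{kj}=\lambda_{jk}^{-1}=\chi_k(\beta_j)$ for $j<k$, and $\lambda_{kk}=1$. Fix $M\geq1$ such that $\chi_k^M=1$ for all $k$.

\begin{de}
The {\it central lattice} of $A$ is
$$
\CC=\Big\{a\in\ZZ^N\ \Big|\ \prod_{j}\lambda_{kj}^{a_j}=1\ \text{for all}\ k\Big\}\supset M\ZZ^N.
$$
A frozen index $f$ is {\it unramified} if $a_f=1$ for some $a\in\CC$, and {\it ramified} otherwise.
\end{de}

The monomials $x^a=x_1^{a_1}\ldots x_N^{a_N}$ form a basis of $A$. Order them lexicographically, comparing $a_N$ first. By (N1), leading terms multiply as in the algebra with relations $x_kx_j=\lambda_{kj}x_jx_k$. The leading monomial of $y_k$ is the product of the $x_j$ with $j\leq k$ in the chain of $k$. The exponent vectors of these monomials form a basis of $\ZZ^N$. By (N3) the $y_k$ commute up to scalars, and these scalars can be read off from the leading terms. Hence $y_1^{\pm1},\ldots,y_k^{\pm1}$ generate a quantum torus $T_k$. We put $T=T_N$.

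To a monomial $y_1^{b_1}\ldots y_N^{b_N}$ we attach the vector $a$ with $a_j=\sum b_k$, the sum being taken over $k\geq j$ in the chain of $j$. The monomial is central in $T$ if and only if $a\in\CC$. For frozen $f$ we have $a_f=b_f$. Thus $f$ is unramified exactly when some central monomial $z$ satisfies $v_f(z)=1$.

Comparison of leading terms also shows that the elements $x_k^{e_kM}$ are central. So $A$ is a finite module over its center.

\begin{lem}\label{val}
We have $A_k\subset T_k$. If $j\leq k<j^+$, then $v_j\geq0$ on $A_k$ and
$$
\{a\in A_k\mid v_j(a)>0\}=A_ky_j.
$$
\end{lem}
\begin{proof}
We use induction on $k$. We have $d_k\in T_{k-1}$, so $A_k\subset T_k$ by~\eqref{ud}. Since $j\neq k^-$, both $v_j(u_k)$ and $v_j(d_k)$ are nonnegative. Hence $v_j\geq0$ on $A_k$. Let
$$
a=\sum_{i=0}^ra_ix_k^i,\qquad a_i\in A_{k-1},\quad a_r\neq0,\quad v_j(a)>0.
$$
It suffices to find an element of $A_ky_j$ with the same highest term $a_rx_k^r$, or to show directly that $a\in A_ky_j$.

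Let $j<k$. The part of $a$ of degree $r$ in $y_k$ is $a_ru_k^r$. So $v_j(a_r)>0$, and $a_r\in A_{k-1}y_j$ by induction. By (N3), $a_rx_k^r\in A_ky_j$.

Let $j=k$. The part of $a$ of degree zero in $y_k$ vanishes, that is,
$$
\sum_{i=0}^r a_id_k^i=0.
$$
If $k$ is first in its chain, this means that $a_0=0$, and $a\in A_ky_k$. Otherwise put $p=k^-$. By (N2), (N3) and induction, $v_p(c_k)=0$, so $v_p(d_k)=-1$. The displayed equality forces $r\geq1$ and $v_p(a_r)-r\geq-(r-1)$. Therefore $a_r=by_p$ with $b\in A_{k-1}$. The highest term of $bx_k^{r-1}y_k$ is a nonzero scalar multiple of $a_rx_k^r$.
\end{proof}

Let $F$ be the center of the division ring of fractions of $A$. Put
$$
X_k=x_k^{e_k},\qquad U_k=u_k^{e_k},\qquad R_k=U_kX_k^{-1},\qquad \xi_k=X_k^M,\qquad \eta_k=U_k^M.
$$
The elements $\xi_k$ and $\eta_k$ belong to $F$, and the $\eta_k$ are algebraically independent.

\begin{lem}\label{form}
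The elements $R_k$ belong to $F$, and in $\bigwedge^N\Omega_{F/\KK}$ we have
$$
\frac{d\eta_1}{\eta_1}\wedge\ldots\wedge\frac{d\eta_N}{\eta_N}
=\frac{1}{R_1\ldots R_N}\,\frac{d\xi_1}{\xi_1}\wedge\ldots\wedge\frac{d\xi_N}{\xi_N}.
$$
\end{lem}
\begin{proof}
Taking the parts of degree one in $y_k$ in the relation $x_kb=\sigma_k(b)x_k+\delta_k(b)$, we get $u_kb=\sigma_k(b)u_k$ for $b\in A_{k-1}$. Hence $u_kd_k=\chi_k(\beta_k)d_ku_k$. Since $\chi_k(\beta_k)$ has order exactly $e_k$, the quantum binomial formula gives
$$
X_k=U_k+D_k,\qquad D_k=d_k^{e_k}\in T_{k-1}.
$$
Conjugation by $y_j$ is diagonal in the monomial basis of $T$. By (N4), $X_k$ is an eigenvector for it. The monomial $U_k$ occurs in $X_k$, so it has the same eigenvalue. Thus $R_k$ commutes with all $y_j$ and lies in $F$.

Now $\eta_k=R_k^M\xi_k$ and $D_k^M=(1-R_k)^M\xi_k$. The element $D_k^M$ lies in $F\cap T_{k-1}$, so it is algebraic over $\KK(\eta_1,\ldots,\eta_{k-1})$. Suppose that $D_k\neq0$. Modulo $d\eta_1,\ldots,d\eta_{k-1}$ we obtain $M\,dR_k\equiv(1-R_k)\,d\xi_k/\xi_k$, and therefore
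$$
\frac{d\eta_k}{\eta_k}=\frac{d\xi_k}{\xi_k}+M\frac{dR_k}{R_k}\equiv\frac1{R_k}\frac{d\xi_k}{\xi_k}.
$$
If $D_k=0$, then $R_k=1$ and the same congruence holds. It remains to substitute these congruences successively for $k=N,\ldots,1$.
\end{proof}

To compute $\CC$ in examples we use reflections, following De Concini, Kac and Procesi~\cite{DKP}. Let $q$ be a root of unity of order $\ell$. Suppose that $\Gamma$ carries an integral symmetric bilinear form, that $\chi_k=q^{-(\beta_k,\cdot)}$, and that $(\beta_k,\beta_k)=2\kappa_k$ with $\kappa_k$ a positive integer prime to $\ell$. Suppose that $\langle\gamma,\beta_k^\vee\rangle=(\gamma,\beta_k)/\kappa_k$ is an integer for all $\gamma\in\Gamma$. Put $\rho_k(\gamma)=\gamma-\langle\gamma,\beta_k^\vee\rangle\beta_k$.

\begin{lem}\label{refl}
Let $a\in\ZZ^N$ and $\mu=\sum a_k\beta_k$. Then $a\in\CC$ if and only if
$$
2a_k\equiv\langle\rho_{k-1}\ldots\rho_1\mu,\beta_k^\vee\rangle\pmod\ell\qquad\text{for all}\ k.
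$$
In this case $\rho_N\ldots\rho_1\mu\equiv-\mu\pmod{\ell\Gamma}$.
\end{lem}
\begin{proof}
Put $\mu^{(k)}=\mu-2\sum_{j\leq k}a_j\beta_j$, so that $\mu^{(N)}=-\mu$. The $k$th equation of $\CC$ is
$$
0\equiv\Big(\beta_k,\sum_{j>k}a_j\beta_j-\sum_{j<k}a_j\beta_j\Big)=(\beta_k,\mu^{(k-1)}-a_k\beta_k)\pmod\ell.
$$
It is equivalent to $2a_k\equiv\langle\mu^{(k-1)},\beta_k^\vee\rangle$. Both this system and the one in the statement imply, by induction, that $\mu^{(k)}\equiv\rho_k\ldots\rho_1\mu$ for all $k$. So they are equivalent.
\end{proof}

\section{Automorphisms of quantum nilpotent algebras}\label{crit}

Let $B=A[t_1,\ldots,t_r]$, where $r\geq0$ and the variables $t_i$ are central. We extend the valuations $v_j$ by $v_j(t_i)=0$, taking the minimum over the coefficients of a polynomial.

\begin{lem}\label{ram}
If $f$ is a ramified frozen index, then every LND $\partial$ of $B$ annihilates $y_f$.
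\end{lem}
\begin{proof}
Suppose that $\partial(y_f)\neq0$. By Lemma~\ref{val}, an element $b\in B$ with $v_f(b)>0$ is divisible by $y_f$. So it cannot be a nonzero element of $\Ker\partial$. In the notation of Lemma~\ref{slice}, this means that $v_f$ vanishes on $E\setminus\{0\}$.

By (N3), $y_f$ is normal. Hence $y_f=bg$ with $b\in E$ and $g\in L[s]$, and $v_f(g)=1$. But $g$ is a quotient of two central elements of $T[t_1,\ldots,t_r]$. Therefore $v_f(g)=a_f$ for some $a\in\CC$, and $f$ is unramified.
\end{proof}

\begin{prop}\label{kill}
If an LND $\partial$ of $B$ annihilates $y_f$ for all frozen $f$, then $\partial(A)=0$.
\end{prop}
\begin{proof}
We may assume that $\partial\neq0$ and use the notation of Lemma~\ref{slice}. The center of the division ring of fractions of $B$ is $L(s)$, and it contains $F$. Consider the nonzero form
$$
\omega=\frac{d\eta_1}{\eta_1}\wedge\ldots\wedge\frac{d\eta_N}{\eta_N}\in{\bigwedge}^N\Omega_{L(s)/\KK}.
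$$
Let $l_1,l_2,\ldots$ be a transcendence basis of $L$ over $\KK$. We write forms in the basis $ds,dl_1,dl_2,\ldots$

We claim that the coefficients of $\omega$ are polynomials in $s$. By (N4), $X_k$ is normal. So $X_k=b_kg_k$ with $b_k\in E$ and $g_k\in L[s]$. Then $\xi_k=\alpha_kg_k^M$, where $\alpha_k=b_k^M$ is central and hence lies in $L$. Since $e_k$ is constant along chains, $\eta_1\ldots\eta_N$ is a scalar multiple of $\prod_fy_f^{e_fM}$, the product being taken over frozen $f$. By hypothesis this element lies in $L$. Therefore
$$
\Big(\prod_kR_kg_k\Big)^M=\prod_k\frac{\eta_k}{\alpha_k}\in L,
$$
and so $\alpha=\prod_kR_kg_k$ belongs to $L$. By Lemma~\ref{form},
$$
\omega=\frac1\alpha\bigwedge_{k=1}^N\Big(g_k\frac{d\xi_k}{\xi_k}\Big)
=\frac1\alpha\bigwedge_{k=1}^N\Big(M\,dg_k+g_k\frac{d\alpha_k}{\alpha_k}\Big).
$$
This proves the claim.

On the other hand, let $h\in L(s)$ be nonzero. In $dh/h$ the coefficient of $ds$ has negative degree in $s$, and the coefficients of the $dl_i$ have nonpositive degree. Hence, in $\omega$, the coefficient of every basis form containing $ds$ has negative degree. Being a polynomial, it is zero.

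Thus the contraction of $\omega$ with $\partial/\partial s$ vanishes. The forms $d\eta_k$ are linearly independent, so $\partial\eta_k/\partial s=0$, that is, $\eta_k\in L$ for all $k$. Multiplying along chains, we get $y_k^{e_kM}\in L$. Hence all $y_k$ lie in the division algebra $E$, and $A\subset T\subset E$.
\end{proof}

\begin{theor}\label{main}
Let $A$ be a quantum nilpotent algebra at roots of unity.

1) Suppose that all frozen indices are ramified. Then every LND of $A[t_1,\ldots,t_r]$ annihilates $A$. In particular, $A$ is rigid, and $\Aut(A)$ is a finite extension of a torus.

2) Suppose that some frozen index is unramified. Then $A$ is not rigid. If $N\geq2$, then $\Aut(A)$ contains the additive group of an infinite-dimensional vector space, whose nontrivial elements are exponentials of LNDs.
\end{theor}
\begin{proof}
Part 1) follows from Lemma~\ref{ram}, Proposition~\ref{kill} and Proposition~\ref{torus}. For 2), Lemmas~\ref{val} and~\ref{exist} give a nonzero LND $\partial$ and a central element $c\in\Ker\partial$, which is not a scalar if $N\geq2$. The automorphisms $\exp(h\partial)$, $h\in\KK[c]$, form the required group.
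\end{proof}

\begin{re}
If all chains consist of one element, then $A$ is a skew polynomial ring. In this case the criterion is due to Ceken, Palmieri, Wang and Zhang~\cite{CPWZ2}.
\end{re}

As in the work of Bell and Zhang~\cite{BZ}, the first part of the theorem gives cancellation.

\begin{cor}\label{canc}
Let $A$ be rigid, and let $C$ be any algebra with $A[t_1,\ldots,t_r]\cong C[t'_1,\ldots,t'_r]$. Then $A\cong C$.
\end{cor}
\begin{proof}
Identify the two polynomial rings. By Theorem~\ref{main} the derivations $\partial/\partial t'_i$ annihilate $A$, so $A\subset C$. The centers $Z(A)\subset Z(C)$ have the same transcendence degree, and $Z(A)$ is algebraically closed in $Z(A)[t_1,\ldots,t_r]$. So $Z(A)=Z(C)$. The algebra $C$ is finite over its center, because $C[t'_1,\ldots,t'_r]$ is. Hence the degree in the variables $t_i$ is bounded on $C$, and therefore it is zero on $C$.
\end{proof}

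\section{Automorphisms of quantum matrices}\label{mat}

In this section $q$ is a root of unity of order $\ell\geq3$, even or odd. The algebra $\OO_q(M_{m,n})$ has generators $x_{ij}$, $1\leq i\leq m$, $1\leq j\leq n$. Its relations, for $i<k$ and $j<l$, are
\begin{gather*}
x_{ij}x_{il}=qx_{il}x_{ij},\qquad x_{ij}x_{kj}=qx_{kj}x_{ij},\qquad x_{il}x_{kj}=x_{kj}x_{il},\\
x_{ij}x_{kl}-x_{kl}x_{ij}=(q-q^{-1})x_{il}x_{kj}.
\end{gather*}
With the generators in lexicographic order, it is an iterated Ore extension. Let $\Gamma=\ZZ^{m+n}$ with orthonormal basis $\varepsilon_1,\ldots,\varepsilon_{m+n}$. We give $x_{ij}$ the degree $\beta_{ij}=\varepsilon_{m+1-i}-\varepsilon_{m+j}$. This grading corresponds to the torus $H\cong(\KK^\times)^{m+n-1}$ of rescalings of rows and columns.

\begin{lem}\label{ismat}
The algebra $\OO_q(M_{m,n})$ is a quantum nilpotent algebra at roots of unity, with $\chi_{ij}=q^{-(\beta_{ij},\cdot)}$. Its chains are the diagonals $j-i=\mathrm{const}$.
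\end{lem}
\begin{proof}
Condition (N1) is read off from the relations. Put $p=\min(i,j)$, $I=\{i-p+1,\ldots,i\}$ and $J=\{j-p+1,\ldots,j\}$. Let $y_{ij}$ be the quantum minor
$$
y_{ij}=\sum_{\pi\colon I\to J}(-q)^{\mathrm{inv}(\pi)}x_{i-p+1,\pi(i-p+1)}\ldots x_{i,\pi(i)},
$$
where $\pi$ runs over bijections and $\mathrm{inv}(\pi)$ is the number of inversions. For $p\geq2$ the terms with $\pi(i)=j$ add up to $y_{i-1,j-1}x_{ij}$. The other terms form a nonzero polynomial in the generators preceding $x_{ij}$. It is not a multiple of $y_{i-1,j-1}$, since no nonzero polynomial in these generators has degree $\beta_{ij}$. This gives (N2).

Let $\iota(a)$ be $-1$, $0$ or $1$ according as $a<\min I$, $a\in I$ or $a>\max I$. Define $\iota'(b)$ in the same way using $J$. The standard commutation rules for quantum minors~\cite[Chapter~4]{PW} say that
$$
y_{ij}x_{ab}=q^{\iota(a)+\iota'(b)}x_{ab}y_{ij}\qquad\text{unless}\quad\iota(a)=\iota'(b)=\pm1.
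$$
The case $\iota(a)=\iota'(b)=-1$ is impossible, because $1\in I$ or $1\in J$. In the case $\iota(a)=\iota'(b)=1$, the pair $(a,b)$ does not precede $(i+1,j+1)$. The exponent $\iota(a)+\iota'(b)$ is a linear function of $\beta_{ab}$, so (N3) holds.

Finally, let $e\geq2$ be the order of $q^{-2}=\chi_{ij}(\beta_{ij})$. For $i<k$ and $j<l$ we have
$$
x_{ij}^ex_{kl}-x_{kl}x_{ij}^e=(q-q^{-1})(1+q^2+\ldots+q^{2e-2})\,x_{il}x_{kj}x_{ij}^{e-1}=0.
$$
In the same way $x_{kl}^e$ commutes with $x_{ij}$. Since $q^e=q^{-e}$, it follows that $x_{ij}^eb=q^{e(\beta_{ij},\deg b)}bx_{ij}^e$ for every generator $b$, and hence for every homogeneous $b$. This gives (N4).
\end{proof}

We denote the $2$-adic valuation by $\nu_2$ and put $g=\gcd(m,n)$.

\begin{lem}\label{cmat}
1) If $\nu_2(m)=\nu_2(n)$, then for every diagonal there is $a\in\CC$ which is constant on each diagonal and equals $1$ on the given one.

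2) If $\nu_2(m)\neq\nu_2(n)$, then an unramified frozen index exists if and only if $\ell=4$ and $g\geq3$.
\end{lem}
\begin{proof}
The reflection $\rho_{ij}$ interchanges the coordinates in positions $m+1-i$ and $m+j$. Apply these reflections in lexicographic order to $\mu=(\mu_1,\ldots,\mu_{m+n})$. By induction, just before $\rho_{ij}$ is applied the two positions contain $\mu_{m-i+j}$ and $\mu_{m-i+j+1}$. At the end, position $p$ contains $\mu_{p+n}$, with indices taken modulo $m+n$. By Lemma~\ref{refl}, a matrix $a$ lies in $\CC$ if and only if there is $\mu$ such that, modulo $\ell$,
\begin{equation}\label{sys}
2a_{ij}\equiv\mu_{m-i+j}-\mu_{m-i+j+1},\qquad
\sum_ja_{ij}\equiv\mu_{m+1-i},\qquad \sum_ia_{ij}\equiv-\mu_{m+j}.
\end{equation}
Such $\mu$ satisfies $\mu_{p+n}\equiv-\mu_p$ and $\sum_p\mu_p\equiv0$.

1) The numbers $m/g$ and $n/g$ are odd. Let the given diagonal be $m-i+j=p_0$. Put $\mu_p=(-1)^{\lfloor(p_0-p)/g\rfloor}$ for $p\in\ZZ$. Then $\mu_{p+m}=\mu_{p+n}=-\mu_p$. The integers $a_{ij}=(\mu_{m-i+j}-\mu_{m-i+j+1})/2$ satisfy~\eqref{sys}, because the sums telescope. They equal $1$ on the given diagonal.

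2) The orbits of $p\mapsto p+n$ on $\ZZ/(m+n)$ are the residue classes modulo $g$, and their length $(m+n)/g$ is odd. So for any solution of~\eqref{sys} we have $2\mu_p\equiv0$, and $\mu_p$ modulo $\ell$ depends only on $p$ modulo $g$. Hence $4a_{ij}\equiv0$. If some $a_{ij}$ equals $1$, then $\ell=4$.

Let $\ell=4$. Then there is a subset $S\subset\ZZ/g$ such that $\mu_p\equiv2$ if the class of $p$ is in $S$, and $\mu_p\equiv0$ otherwise. The congruence $\sum\mu_p\equiv0$ says that $|S|$ is even. If $g\leq2$, then all $\mu_p$ are congruent, and all $a_{ij}$ are even.

If $g\geq3$, take $|S|=2$ and the corresponding $\mu$. Choose $a$ satisfying the first congruence in~\eqref{sys}, which prescribes the parities of its entries. Its row and column sums are even, since $g$ divides $m$ and $n$. So they differ from the required values by even numbers. As $\sum\mu_p\equiv0$, the total discrepancies of the rows and of the columns agree modulo $4$. A matrix over $\ZZ/2$ can have any row and column sums with equal totals. Hence we can satisfy~\eqref{sys} by adding $2$ to some entries. Since $\mu$ is not constant, $a$ is odd on some diagonal. As $\CC$ is a group containing $4\ZZ^N$, the frozen index of this diagonal is unramified.
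\end{proof}

\begin{theor}\label{matr}
Let $q$ be a root of unity of order $\ell\geq3$, and let $A=\OO_q(M_{m,n})$, $mn\geq2$. Suppose that
$$
\nu_2(m)\neq\nu_2(n),\qquad\text{and}\qquad \ell\neq4\ \ \text{or}\ \ \gcd(m,n)\leq2.
$$
Then $\Aut(A)=H$, and $A$ has the cancellation property of Corollary~\ref{canc}. In all other cases $\Aut(A)$ contains an infinite-dimensional group of exponentials of LNDs.
\end{theor}
\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{cmat}, we only have to show that $\Aut(A)=H$ when $A$ is rigid. Let $\varphi\in\Aut(A)$. The torus $\TT$ of Proposition~\ref{torus} contains $H$. Each line $\KK x_{ij}$ is a weight space of $H$, hence also of $\TT$. The automorphism $\varphi$ is graded and permutes weight spaces, so it permutes these lines.

Draw an arrow from a generator $x$ to a generator $x'$ if $xx'=qx'x$. Since $q^2\neq1$, this happens exactly when $x'$ is to the right of $x$ in the same row or below $x$ in the same column. The permutation induced by $\varphi$ preserves arrows. Hence it preserves the product order on $\{1,\ldots,m\}\times\{1,\ldots,n\}$. As $m\neq n$, it is trivial.

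So $\varphi(x_{ij})=h_{ij}x_{ij}$ with $h_{ij}\in\KK^\times$. The last defining relation gives $h_{ij}h_{kl}=h_{il}h_{kj}$, that is, $\varphi\in H$.
\end{proof}

\begin{ex}
The algebras $\OO_q(M_{n,n+1})$ have only the automorphisms from $H$, for every $\ell\geq3$. The same is true for $\OO_q(M_{3,6})$ if and only if $\ell\neq4$. It is never true for $\OO_q(M_{2,6})$, although this algebra has no other automorphisms for generic $q$.
\end{ex}

Let $\tau\colon\Gamma\times\Gamma\to\KK^\times$ be a bicharacter of finite order. Define a new product of homogeneous elements of $\OO_q(M_{m,n})$ by $a*b=\tau(\deg a,\deg b)\,ab$. The resulting algebras are the multiparameter quantum matrices of~\cite{AST} at roots of unity. Such a twist preserves conditions (N1)--(N4), after rescaling the $y_k$. Indeed, it multiplies $\chi_k$ by $\tau(\beta_k,\cdot)/\tau(\cdot,\beta_k)$, which does not change $\chi_k(\beta_k)$. So Theorem~\ref{main} applies to these algebras. For sizes $2\times2$ and $3\times3$, compare the next statement with~\cite{GL}.

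\begin{cor}
Let $A$ be a multiparameter quantum matrix algebra as above, of any size. Suppose that its center is generated by powers $x_{ij}^{r_{ij}}$ with all $r_{ij}\geq2$. Then $A$ is rigid and all its automorphisms are graded.
\end{cor}
\begin{proof}
Suppose that $f$ is unramified. Multiplying a central monomial $z$ with $v_f(z)=1$ by central powers of the other $y_k$, we may assume that $z\in A$. The leading monomial of $z$ contains $x_f$ with exponent one. This contradicts the hypothesis on the center. It remains to apply Theorem~\ref{main} and Proposition~\ref{torus}.
\end{proof}

\section{Automorphisms of quantum Schubert cell algebras}\label{sch}

Let $\gg$ be a finite-dimensional simple Lie algebra with simple roots $\alpha_i$, fundamental weights $\varpi_i$ and root lattice $\Gamma$. We normalize the form so that short roots have square length $2$. Let $w=s_{i_1}\ldots s_{i_N}$ be a reduced expression in the Weyl group. Put $w_k=s_{i_1}\ldots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$. The {\it support} of $w$ is the set $\{i_1,\ldots,i_N\}$. Two indices $j$ and $k$ belong to the same chain if $i_j=i_k$.

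Let $\mathbf q$ be a variable, and let $\mathcal U[w]$ be the $\ZZ[\mathbf q^{\pm1/2}]$-form of the quantum Schubert cell algebra spanned by the ordered monomials in the dual root vectors $x_1,\ldots,x_N$. We use the following results of Goodearl and Yakimov~\cite{GY2,GY3}; for simply laced $\gg$ see also~\cite{GLS}. We replace $\mathbf q$ by $\mathbf q^{-1}$ if the conventions require it.

\smallskip
(S1) The algebra $\mathcal U[w]$ is an iterated Ore extension in $x_1,\ldots,x_N$. It is graded by $\Gamma$ with $\deg x_k=\beta_k$, and $\sigma_k$ acts in degree $\gamma$ by $\mathbf q^{-(\beta_k,\gamma)}$.

(S2) It contains the unipotent quantum minors $y_k$ attached to the pairs of weights $(\varpi_{i_k},w_k\varpi_{i_k})$. After normalization by units, $y_k=x_k$ if $k$ is first in its chain, and otherwise $y_k-y_{k^-}x_k$ is a polynomial in $x_1,\ldots,x_{k-1}$. The minor $y_k$ commutes up to a power of $\mathbf q$ with every homogeneous polynomial in the $x_j$ with $j<k^+$.

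(S3) It is a quantum cluster algebra with initial cluster $y_1,\ldots,y_N$. The frozen variables are the $y_f$ with $f$ last in its chain, and they are not inverted. The exchange relation at a nonfrozen index $j$ has the form
$$
y_jy_j'=y_{j^+}P+y_{j^-}P',
$$
where $P$ and $P'$ are, up to units, monomials in the $y_k$ from the other chains.
\smallskip

In this section $q$ has odd order $\ell\geq3$, and $\ell$ is prime to $3$ if $\gg$ is of type $G_2$. Specializing $\mathbf q$ to $q$, we obtain the algebra $U_q[w]$ of De Concini, Kac and Procesi~\cite{DKP}. The elements $x_k^\ell$ are central in it, see~\cite{DK,DKP}. For the longest element $w_0$ it is the algebra $U_q^+(\gg)$ in the De Concini--Kac form.

\begin{lem}
The algebra $A=U_q[w]$ is a quantum nilpotent algebra at roots of unity.
\end{lem}
\begin{proof}
All $e_k$ are equal to $\ell$, so (N4) holds. By (S1) and (S2), it remains to show that $c_k\notin y_jA_{k-1}$ for $j=k^-$. Otherwise $y_k\in y_jA$, and (S3) gives $y_{j^-}P'\in y_jA$. This is impossible, since the leading monomial of $y_{j^-}P'$ does not contain $x_j$.
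\end{proof}

\begin{theor}\label{schub}
The algebra $U_q[w]$ is not rigid if and only if there is $\mu\in\Gamma/\ell\Gamma$ such that $w\mu=-\mu$ and $\langle\mu,\alpha_i^\vee\rangle$ is invertible modulo $\ell$ for some $i$ in the support of $w$. If there is no such $\mu$, then $\Aut(U_q[w])$ is a finite extension of a torus and $U_q[w]$ has the cancellation property of Corollary~\ref{canc}.
\end{theor}
\begin{proof}
We have $\rho_k\ldots\rho_1=w_k$. So the congruences of Lemma~\ref{refl} take the form
\begin{equation}\label{ak}
2a_k\equiv\langle\mu,\alpha_{i_k}^\vee\rangle\pmod\ell,
\end{equation}
and they imply $w\mu\equiv-\mu$. Conversely, let $w\mu\equiv-\mu$, and define $a$ by~\eqref{ak}. Then
$$
-\mu\equiv w\mu=\mu-\sum_k\langle\mu,\alpha_{i_k}^\vee\rangle\beta_k\equiv\mu-2\sum_ka_k\beta_k.
$$
Since $\ell$ is odd, $\sum a_k\beta_k\equiv\mu$, and $a\in\CC$. As $\CC\supset\ell\ZZ^N$, a frozen index $f$ is unramified exactly when $a_f$ is invertible modulo $\ell$ for some $a\in\CC$. Now apply Theorem~\ref{main}.
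\end{proof}

\begin{cor}
If $\det(1+w)$ is prime to $\ell$, then $U_q[w]$ is rigid. For $\gg=\mathfrak{sl}_n$, the algebra $U_q[w]$ is rigid if and only if the permutation $w$ has odd order.
\end{cor}
\begin{proof}
If $\det(1+w)$ is prime to $\ell$, or if $w$ has odd order, then $w\mu=-\mu$ implies $\mu=0$. Suppose that a permutation $w$ has a cycle of even length. Let $\mu\in\ZZ^n$ have entries $1$ and $-1$ alternately along this cycle, and zeros elsewhere. Then $\mu\in\Gamma$ and $w\mu=-\mu$. The nonzero vector $2\mu=\mu-w\mu$ is a combination of the $\alpha_i$ with $i$ in the support. So $\langle\mu,\alpha_i^\vee\rangle\neq0$ for one of these $i$. This number is $\pm1$ or $\pm2$.
\end{proof}

The description conjectured by Andruskiewitsch and Dumas, on the other hand, fails for all $\ell$ considered here.

\begin{cor}\label{plus}
Let $\gg\neq\mathfrak{sl}_2$. For every chain of $U_q^+(\gg)$ there is $a\in\CC$ which is constant on each chain and equals $1$ on the given one. In particular, $\Aut(U_q^+(\gg))$ contains an infinite-dimensional group of exponentials of LNDs.
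\end{cor}
\begin{proof}
Write $-w_0\varpi_i=\varpi_{i^*}$. Put $\lambda=\varpi_i$ if $i=i^*$, and $\lambda=\varpi_i+\varpi_{i^*}$ otherwise. Then $\mu=2\lambda=\lambda-w_0\lambda$ lies in $\Gamma$, and $w_0\mu=-\mu$. By~\eqref{ak} we can take $a_k=\langle\lambda,\alpha_{i_k}^\vee\rangle$.
\end{proof}

\begin{ex}
The algebra $U_q^+(\mathfrak{sl}_3)$ is generated by $E_1$ and $E_2$. With $E_{12}=E_1E_2-q^{-1}E_2E_1$, the relations are $E_1E_{12}=qE_{12}E_1$ and $E_{12}E_2=qE_2E_{12}$. For any polynomial $h$ in two variables we have the automorphism
$$
\begin{cases}
E_1\mapsto E_1;\\
E_{12}\mapsto E_{12};\\
E_2\mapsto E_2+E_1^{\ell-1}E_{12}^{\ell-1}\,h(E_1^\ell,E_{12}^\ell).
\end{cases}
$$
\end{ex}

\section{Infinite transitivity}\label{inf}

During this section $A$ is one of the following algebras.

1) $\OO_q(M_{m,n})$ with $\ell\geq3$, $mn\geq2$ and $\nu_2(m)=\nu_2(n)$;

2) $U_q^+(\gg)$ with $\gg\neq\mathfrak{sl}_2$ and $\ell$ as in Section~\ref{sch}.

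Both are specializations of algebras $\mathcal U[w]$. In the first case $w$ is the Grassmannian permutation, and the initial cluster consists of the minors $y_{ij}$, see~\cite{GLS,GY3}. So (S3) is available.

Let $C$ be any seed, with variables $y_1,\ldots,y_N$. By the quantum Laurent phenomenon~\cite{BZe}, every element of $\mathcal U[w]$ is a Laurent polynomial in these variables, with nonnegative powers of the frozen ones. Specializing, we obtain a homomorphism from $A$ to a quantum torus $T_C$ which maps each $y_k$ to the corresponding generator. It is injective, because $A$ is a domain and every element becomes a polynomial in the $y_k$ after multiplication by a monomial. We denote the derivations $\theta_j$ of $T_C$ by $\theta_j^C$.

Let $Z$ be the center of $A$. It is a finitely generated domain, by the Artin--Tate lemma, and it has dimension $N\geq2$. The points of the Azumaya locus, a dense open subset of $\Spec Z$, correspond to the isomorphism classes of irreducible representations of $A$ of maximal dimension. Let $G\subset\Aut(A)$ be the subgroup generated by the exponentials of all LNDs. Recall that an action is {\it infinitely transitive} if it is transitive on ordered $r$-tuples of distinct points for every $r$.

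\begin{lem}\label{noinv}
Every $G$-invariant element $h$ of the field of fractions $F$ of $Z$ belongs to $\KK$.
\end{lem}
\begin{proof}
Let $f$ be frozen. By Lemma~\ref{cmat} and Corollary~\ref{plus}, there is a central monomial in the frozen variables in which $y_f$ has exponent one. It is a monomial of $T_C$ for every seed $C$. Hence Lemma~\ref{exist} gives $\theta_f^C(h)=0$ for every $C$.

Call two indices adjacent in $C$ if one of them is not frozen and the other occurs in its exchange relation. We prove by induction on $r$ that $\theta_j^C(h)=0$ whenever $j$ is at distance $r$ from the set of frozen indices in $C$. The case $r=0$ is done. Let $r\geq1$, choose a shortest path from a frozen index to $j$, and let $i$ be the vertex preceding $j$. Let $C'$ be the mutation of $C$ at $j$, with new variable $y_j'$. Mutation at $j$ can change the adjacency of two other vertices only if both are adjacent to $j$. The only vertex of the path adjacent to $j$ is $i$. So $i$ is at distance at most $r-1$ in both seeds, and $\theta=\theta_i^C-\theta_i^{C'}$ annihilates $h$.

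Choose $M$ such that the $M$th powers of the variables of $C$ and $C'$ are central. The field $F$ is algebraic over $\KK(y_1^M,\ldots,y_N^M)$, and $\theta(y_k)=0$ for $k\neq j$. So on $F$ the derivation $\theta$ is a multiple of $\theta_j^C$. In $T_C$ the element $y_j'$ is a sum of two monomials with different exponents of $y_i$. Hence the highest and the lowest exponents of $y_i$ in $(y_j')^M$ are different, and
$$
\theta\big((y_j')^M\big)=\theta_i^C\big((y_j')^M\big)\neq0.
$$
Thus the multiple is nonzero, and $\theta_j^C(h)=0$.

In the initial seed every nonfrozen $j$ is adjacent to $j^+$, so all distances are finite. Therefore all derivations $\theta_j^C$ of this seed annihilate $h$. They span the derivations of $F$ over $\KK$, and so $h\in\KK$.
\end{proof}

\begin{theor}\label{flex}
Let $A$ be as in {\rm 1)} or {\rm 2)}. Then $G$ has a dense open orbit in the variety of irreducible representations of $A$ of maximal dimension, and acts on this orbit infinitely transitively.
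\end{theor}
\begin{proof}
The image of $G$ in $\Aut(\Spec Z)$ is generated by one-parameter unipotent groups. We apply two results of Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg~\cite{AFKKZ}.

First, such a group has an open orbit if it has no nonconstant rational invariants~\cite[Corollary~1.14]{AFKKZ}. So $G$ has an open orbit by Lemma~\ref{noinv}. This orbit lies in the Azumaya locus, which is open, dense and $G$-stable.

Second, in dimension at least two, the group generated by a set of LNDs is infinitely transitive on its open orbit if this set is stable under conjugation by the group and under multiplication of an LND by elements of its kernel~\cite[Theorem~2.2]{AFKKZ}. The restrictions to $Z$ of the LNDs of $A$ form such a set. Indeed, if $\partial$ is an LND of $A$ and $h\in Z\cap\Ker\partial$, then $h\partial$ is again an LND of $A$.
\end{proof}

\begin{thebibliography}{99}

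\bibitem{AC} J.~Alev and M.~Chamarie, {\it D\'erivations et automorphismes de quelques alg\`ebres quantiques}, Comm. Algebra {\bf 20} (1992), 1787--1802.

\bibitem{AD} N.~Andruskiewitsch and F.~Dumas, {\it On the automorphisms of $U_q^+(\gg)$}, in: Quantum groups, IRMA Lect. Math. Theor. Phys. {\bf 12}, Eur. Math. Soc., 2008, 107--133.

\bibitem{AST} M.~Artin, W.~Schelter and J.~Tate, {\it Quantum deformations of $\mathrm{GL}_n$}, Comm. Pure Appl. Math. {\bf 44} (1991), 879--895.

\bibitem{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch and M.~Zaidenberg, {\it Flexible varieties and automorphism groups}, Duke Math. J. {\bf 162} (2013), 767--823.

\bibitem{AG} I.~Arzhantsev and S.~Gaifullin, {\it The automorphism group of a rigid affine variety}, Math. Nachr. {\bf 290} (2017), 662--671.

\bibitem{BZ} J.~Bell and J.~J.~Zhang, {\it Zariski cancellation problem for noncommutative algebras}, Selecta Math. {\bf 23} (2017), 1709--1737.

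\bibitem{BZe} A.~Berenstein and A.~Zelevinsky, {\it Quantum cluster algebras}, Adv. Math. {\bf 195} (2005), 405--455.

\bibitem{CPWZ1} S.~Ceken, J.~H.~Palmieri, Y.-H.~Wang and J.~J.~Zhang, {\it The discriminant controls automorphism groups of noncommutative algebras}, Adv. Math. {\bf 269} (2015), 551--584.

\bibitem{CPWZ2} S.~Ceken, J.~H.~Palmieri, Y.-H.~Wang and J.~J.~Zhang, {\it The discriminant criterion and automorphism groups of quantized algebras}, Adv. Math. {\bf 286} (2016), 754--801.

\bibitem{DK} C.~De Concini and V.~G.~Kac, {\it Representations of quantum groups at roots of $1$}, in: Operator algebras, unitary representations, enveloping algebras, and invariant theory, Progr. Math. {\bf 92}, Birkh\"auser, 1990, 471--506.

\bibitem{DKP} C.~De Concini, V.~G.~Kac and C.~Procesi, {\it Some quantum analogues of solvable Lie groups}, in: Geometry and analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995, 41--65.

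\bibitem{FZ} H.~Flenner and M.~Zaidenberg, {\it On the uniqueness of $\mathbb C^*$-actions on affine surfaces}, Contemp. Math. {\bf 369} (2005), 97--111.

\bibitem{GL} J.~Gaddis and T.~Lamkin, {\it Centers and automorphisms of PI quantum matrix algebras}, arXiv preprint, 2022.

\bibitem{G} S.~Gaifullin, {\it Automorphisms of Danielewski varieties}, J. Algebra {\bf 573} (2021), 364--392.

\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, {\it Cluster structures on quantum coordinate rings}, Selecta Math. {\bf 19} (2013), 337--397.

\bibitem{GY1} K.~R.~Goodearl and M.~T.~Yakimov, {\it Unipotent and Nakayama automorphisms of quantum nilpotent algebras}, in: Commutative algebra and noncommutative algebraic geometry II, MSRI Publ. {\bf 68}, 2015, 181--212.

\bibitem{GY2} K.~R.~Goodearl and M.~T.~Yakimov, {\it Quantum cluster algebra structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. {\bf 247} (2017), no.~1169.

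\bibitem{GY3} K.~R.~Goodearl and M.~T.~Yakimov, {\it Integral quantum cluster structures}, Duke Math. J. {\bf 170} (2021), 1137--1200.

\bibitem{IF} S.~Iitaka and T.~Fujita, {\it Cancellation theorem for algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 24} (1977), 123--127.

\bibitem{LL} S.~Launois and T.~H.~Lenagan, {\it Primitive ideals and automorphisms of quantum matrices}, Algebr. Represent. Theory {\bf 10} (2007), 339--365.

\bibitem{NTY} B.~Nguyen, K.~Trampel and M.~Yakimov, {\it Noncommutative discriminants via Poisson primes}, Adv. Math. {\bf 322} (2017), 269--307.

\bibitem{PW} B.~Parshall and J.-P.~Wang, {\it Quantum linear groups}, Mem. Amer. Math. Soc. {\bf 89} (1991), no.~439.

\bibitem{Y1} M.~Yakimov, {\it The Launois--Lenagan conjecture}, J. Algebra {\bf 392} (2013), 1--9.

\bibitem{Y2} M.~Yakimov, {\it Rigidity of quantum tori and the Andruskiewitsch--Dumas conjecture}, Selecta Math. {\bf 20} (2014), 421--464.

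\end{thebibliography}

\end{document}
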